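\documentclass[pre,twocolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Login time exponents of interacting e-mail users take every rational
value in $(1,2]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Login times in e-mail servers have been reported to follow a power law whose
exponent is mostly below the mean-field value 2. We let the users interact
through shared threads, in a priority-queue network whose exponents were known
only from simulations. We prove bounds for every finite network and find the
exact exponent under a local condition. It equals 2 only for a user with a
single thread, and every rational value in $(1,2]$ occurs, although all
priorities are uniform. With an added resetting rule we solve all finite trees,
and deep regular trees give $3/2$.
\end{abstract}

\pacs{89.75.Da,89.75.Hc,89.20.Hh,02.50.Ey}
\maketitle

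\noindent
E-mail is a joint activity. A user stays logged in while some correspondence
seems more urgent than leaving, and how long that lasts depends on the people
at the other end. Chatterjee \cite{chat} found that login times in ten servers
are distributed as $P(t)\sim t^{-\alpha}$, with $\alpha$ from 1.2 to 2.2. In
the mean-field theory of Ref.~\cite{chat}, independent users log out with a
uniformly distributed probability $p$ per step, which gives $P(t)=1/[t(t+1)]$
and $\alpha=2$. Nine of the ten servers lie below this value. Can interaction
alone produce such exponents, and can they be computed from the network?

Other exponents are known to follow when a suitable function is put into the
model, such as a distribution of rates \cite{hid}, a law of task arrivals
\cite{mkk} or a time-dependent priority \cite{jo}. Without such input, a single
priority queue gives $\alpha=1$ or $3/2$ \cite{bar,vaz,gl}. For two interacting
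queues, Oliveira and Vazquez \cite{ov} found numerically the series $1+1/n$,
and noted that it has no member between $3/2$ and 2. Four of the servers lie in
that gap. A recent adaptive version of their model shows varying exponents in
simulations near a transition \cite{vaz26}. Closest to our work are the
priority-queue networks of Min, Goh and Kim \cite{mgk}, extended to group tasks
by Cho \textit{et al.} \cite{cho}. Their simulations show exponents that depend
on the network. To our knowledge these have not been derived, and we derive
such exponents here.

We take $N$ users and a finite family of \emph{threads}, each being a set of
two or more users. User $i$ belongs to $k_i\ge1$ threads and also has one
private task, which we read as `log out'. Every task, whether a thread or a
private one, carries a priority in $(0,1)$ for each of its members. Users act
at the times of independent Poisson processes of rate 1, and execute the task
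that they rank highest. That task is replaced, for all its members, by a new
\emph{copy} with independent uniform priorities. This is the OR model of
Refs.~\cite{mgk,cho} in continuous time.

A login time $\tau$ is the lifetime of a copy of the private task; offline
periods are ignored. Its priority $p$ plays the role of the $p$ of
Ref.~\cite{chat}, since against one rival redrawn at every step it would win
with probability $p$ per step. Let $S_i(t)=\Pr(\tau>t)$, with $p$ uniform. The
other initial priorities may be independent and uniform, or fixed at arbitrary
values. The second choice covers every later login, given its past. We say that
the exponent is $\alpha$ if $S_i(t)=t^{1-\alpha+o(1)}$ as $t\to\infty$.

Put $L_j=\max(1,k_j-1)$. For a thread $e$ of user $i$, define
\begin{equation}
\label{theta}
\theta_e=\min\Big(1,\sum_{j\in e,\,j\ne i}\frac1{L_j}\Big).
\end{equation}
We call $e$ \emph{fast for $i$} if $\theta_e=1$, and \emph{slow} otherwise.
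Order the $k=k_i$ threads so that $\theta_1\ge\dots\ge\theta_k$, and let
\begin{equation}
\label{rec}
\begin{gathered}
g_\theta(a)=\max(a,\,1+\theta a),\\
a_0=0,\qquad a_r=g_{\theta_r}(a_{r-1}),\qquad m=a_k .
\end{gathered}
\end{equation}
We prove three statements.

\medskip\noindent
(I) \emph{For every user of every finite network,}
\begin{equation}
\label{bounds}
t^{-1/m-o(1)}\le S_i(t)\le C\,t^{-1/k},
\end{equation}
\emph{where $C$ does not depend on the initial state.}

\medskip\noindent
(II) \emph{Suppose that whenever $j\ne i$ belongs to a thread that is slow for
$i$, all other threads of $j$ are fast for $j$ and do not contain $i$. Then the
exponent of $i$ is}
\begin{equation}
\label{main}
\alpha=1+1/m .
\end{equation}
\emph{From any fixed state, the mean number of logins of $i$ up to time $t$ is
$t^{\alpha-1+o(1)}$.}

\medskip\noindent
(III) \emph{On a finite rooted tree of pair threads, add the following rule.
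Executing the thread between $j$ and the parent of $j$ redraws all tasks in the
branch of $j$, and a logout of the root redraws all tasks. Then the login times
of the root are independent and identically distributed, with
$\alpha=1+\theta_{\rm root}$. Here $\theta_j=1$ if $j$ has no children, and
otherwise $\theta_j=1/m$, with $m$ obtained by applying Eqn.~(\ref{rec}) to the
values $\theta_c$ of the children of $j$.}

\medskip
Since $m=1$ for $k=1$ and $m>1$ for $k\ge2$, statement (I) shows that a user
has the mean-field exponent if and only if $k=1$. On an ordinary graph, the
condition in (II) says that there is no path $i$--$j$--$h$ in which both $j$
and $h$ have three or more contacts. The rest of the network is arbitrary and
may have loops. Table~\ref{tab} lists examples.

Every rational $\alpha$ in $(1,2)$ occurs as well. Put $m=1/(\alpha-1)$ and
$\ell=\lfloor m\rfloor$, and write $(m-1)/\ell=n/L$ with integers $n<L$. Give
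the user $\ell$ leaves, and one group thread shared with $n$ users who have $L$
leaves each. Then (II) applies, and Eqn.~(\ref{rec}) gives
$\max(\ell,1+\ell n/L)=m$.

\begin{table*}
\caption{\label{tab}Exact login time exponents from (I) and (II), and the
approximate slopes of the published histograms for the private task. A leaf is
a user with one pair thread only. An $L$-hub is a contact who has $L$ leaves
and no further threads.}
\begin{ruledtabular}
\begin{tabular}{lcl}
Position of the user & Exponent $\alpha$ & Published simulations\\
\hline
One thread, any network & $2$ &
star: 2.0 ($N=3$), 1.5 ($N=20$) \cite{mgk}; one group: 2 \cite{cho}\\
On a ring & $3/2$ & 1.5 ($N=3$) \cite{mgk}\\
Centre of a star & $1+1/(N-1)$ & 1.5 ($N=3$), 1.0 ($N=20$) \cite{mgk}\\
All sets of $N-1$ users are threads & $1+1/(N-1)$ &
1.3 ($N=4,5,6$) \cite{cho}\\
One leaf and one $L$-hub & $2-1/(L+1)$ & \\
Pair threads to $k$ $L$-hubs, $L\ge2$ & $1+(1-L^{-1})/(1-L^{-k})$ & \\
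\end{tabular}
\end{ruledtabular}
\end{table*}

The mechanism is as follows. A user with a small $p$ leaves only when all
threads rank below $p$ at once. A prompt correspondent keeps renewing a thread,
which costs a factor $1/p$ in time. A busy correspondent sometimes neglects it
for a time $s$, with probability about $s^{-\theta}$. If the other threads need
a time $s=p^{-a}$, a low copy that lasts so long takes $p^{-1-\theta a}$
attempts. This is the map $g_\theta$.

We now give the proofs. Averages are written $\langle\cdot\rangle$, and
$x\wedge y=\min(x,y)$. The number $\epsilon>0$ is arbitrarily small. Positive
constants $c,C$ depend only on the network and on $\epsilon$.

We first bound lifetimes. Suppose that a task has priority $w$ for $j$, and
that at most $d$ tasks of $j$ rank above it. With probability at least $cw^d$,
in the next unit of time $j$ acts $d+1$ times, nobody else acts, and the first
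$d$ new priorities of $j$ are below $w$. The task is then executed. For the
private task of $i$ this gives
\begin{equation}
\label{basic}
\Pr(\tau>t\mid p)\le(1-cp^{k})^{\lfloor t\rfloor}.
\end{equation}
Integration over $p$ proves the upper bound in (I).

Next, a copy of a thread with priority $v$ for $j$ has, from any state, a mean
remaining life of at most
\begin{equation}
\label{D}
D_j(v)=Cv^{-L_j}(1+|\ln v|).
\end{equation}
Indeed, while the copy lives and the private task of $j$ has priority $w>v$, at
most $L_j$ tasks rank above the private task. It is therefore redrawn after a
mean time of at most $Cw^{-L_j}$. On average $1/v$ draws bring it below $v$, so
this stage has mean length at most
$Cv^{-L_j}+Cv^{-1}\int_v^1w^{-L_j}dw$. The private task then stays below $v$.
At most $L_j$ tasks now rank above the copy, and a further mean time
$Cv^{-L_j}$ suffices.

For a thread $e$ seen from $i$, put $D_e=\min_{j\in e,\,j\ne i}D_j(v_j)$. For a
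new copy, $D_e$ is independent of the priority of $i$. Since the $v_j$ are
independent and $\Pr(D_j>s)=s^{-1/L_j+o(1)}$,
\begin{equation}
\label{mom}
\langle D_e^\gamma\rangle<\infty\qquad(0\le\gamma<\theta_e).
\end{equation}

We now bound the chance that several threads are low together. For a nonempty
set $\mathcal E$ of threads of $i$, let $m(\mathcal E)$ be given by
Eqn.~(\ref{rec}) applied to $\mathcal E$. The maps $g_\theta$ are increasing,
and
\[
g_\theta(g_{\theta'}(a))=
\max(a,\,1+\theta a,\,1+\theta'a,\,1+\theta+\theta\theta'a).
\]
Applying the larger $\theta$ first thus gives the smaller result. The order in
Eqn.~(\ref{rec}) is therefore the minimizing one, and
\begin{equation}
\label{order}
m(\mathcal E)\le g_{\theta_e}\big(m(\mathcal E\setminus e)\big)
\qquad(e\in\mathcal E).
\end{equation}
Fix $x\in(0,1)$ and stopping times $\sigma\le\sigma'$. Let
$Q_{\mathcal E}(\sigma,\sigma')$ be the event that, at some instant of
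$(\sigma,\sigma']$, the current copies of all threads in $\mathcal E$ were born
after $\sigma$ and have priority below $x$ for $i$. We claim that, given the
past at $\sigma$,
\begin{equation}
\label{Q}
\Pr Q_{\mathcal E}(\sigma,\sigma')\le
Cx^{m(\mathcal E)-\epsilon}\langle\sigma'-\sigma\rangle .
\end{equation}

Copies of a task are born at rate at most $N$, and each is below $x$ with
probability $x$. This proves the claim for one thread. For a larger set we use
induction, and split the event according to the thread $e$ whose copy is the
oldest at the instant in question. Put $a=m(\mathcal E\setminus e)$.

The part belonging to $e$ implies $Q_{\mathcal E\setminus e}(\sigma,\sigma')$,
so its probability is at most $Cx^{a-\epsilon}\langle\sigma'-\sigma\rangle$. It
also implies that some copy of $e$ is born below $x$ in $(\sigma,\sigma']$, and
that $Q_{\mathcal E\setminus e}$ occurs between its birth and its death. Given
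the state at that birth, the last event has probability at most
\[
\min(1,Cx^{a-\epsilon}D_e)\le(Cx^{a-\epsilon}D_e)^{\theta_e-\epsilon}.
\]
Summing over births and using Eqn.~(\ref{mom}), we get the second bound
$Cx^{1+\theta_ea-O(\epsilon)}\langle\sigma'-\sigma\rangle$. The better of the
two bounds has exponent $g_{\theta_e}(a)-O(\epsilon)$. Equation~(\ref{order})
now gives the claim, after renaming $\epsilon$.
Equations~(\ref{D})--(\ref{Q}) remain valid, with the original $L_j$ and
$\theta_e$, if some tasks are deleted from the network.

Take $x=t^{-1/m-\delta}$ with $\delta>0$. With probability tending to 1, all
threads of $i$ start above $x$. In that case a logout by time $t$ with $p<x$
requires $Q_{\mathcal E}(0,t)$ for the full set of threads. By Eqn.~(\ref{Q}),
the probability of this, given $p$, tends to zero if $\epsilon$ is small. Hence
$S_i(t)\ge x/2$ for large $t$, which completes (I).

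For (II) we need the matching upper bound. Let $H_r$ be the network without the
private task of $i$ and without the threads $r+1,\dots,k$ of $i$. Let $T^r_y$
be the first time that $i$ acts in $H_r$ with all $r$ threads below $y$. Then
$\tau$ is distributed as $T^k_p$. The difficulty is that a contact may stop
being busy because that contact's other threads are stuck at low priority. We
deal with this by not counting the time spent in such states.

A \emph{guard} is a pair $(j,f)$, where $j\ne i$ belongs to a slow thread of
$i$ and $f$ is another thread of $j$. By assumption $f$ is fast for $j$ and is
present in every $H_r$. Fix a large $t$ and put $\eta=t^{-2\epsilon}$. A guard
is \emph{low} if $f$ has priority below $\eta$ for $j$, and a state is
\emph{good} if no guard is low. Let $G(T)$ be the time spent in good states up
to $T$.

A new copy of a guard is low with probability $\eta$, independently of $D_f$
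(seen from $j$). By Eqn.~(\ref{mom}),
$\langle D_f\wedge t\rangle\le t^\epsilon\langle D_f^{1-\epsilon}\rangle
\le Ct^\epsilon$. Let $V$ be the sum of $D_f\wedge t$ over the guards that are
low initially. For a stopping time $T\le t$, adding the lives of all low copies
gives $\langle T-G(T)\rangle\le V+Ct^{-\epsilon}\langle T\rangle$. Thus, for
large $t$,
\begin{equation}
\label{acc}
\langle T\rangle\le2\langle G(T)\rangle+2V,
\end{equation}
in each $H_r$ and in the full network. We shall show that, from any state and
for all $y\in(0,1]$,
\begin{equation}
\label{ind}
\langle G(T^r_y\wedge t)\rangle\le\Lambda_r\,y^{-a_r},
\qquad 1\le\Lambda_r\le t^{O(\epsilon)} .
\end{equation}

If $r=1$, or if the first $r$ threads are fast, then $a_r=r$ and
Eqn.~(\ref{ind}) follows from Eqn.~(\ref{basic}) with $r$ threads. Otherwise
thread $r$ is slow, and we use induction. Write $a=a_{r-1}\ge1$,
$\Lambda=\Lambda_{r-1}$ and $\theta=\theta_r=\sum_j1/L_j$, where $j$ runs over
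the other members of thread $r$. Put
\[
s=8\Lambda y^{-a},\qquad w_j=\eta\,s^{-1/L_j}.
\]
If $s\ge t$, Eqn.~(\ref{ind}) follows from $G\le t\le s$. We therefore assume
$s<t$, so that $y>1/t$.

Consider a copy of thread $r$ with priority $u$ for $i$ and $v_j$ for $j$.
While it lives, all other tasks evolve exactly as in $H_{r-1}$. When $i$ next
acts with the first $r-1$ threads below $\max(u,y)$, either the copy is
executed or $T^r_y$ occurs. So, from any state, the mean good time left in its
life before $T^r_y\wedge t$ is at most $\Lambda\max(u,y)^{-a}\le s$. It is also
at most each $D_j(v_j)$. Taking a weighted geometric mean, we find that it is
at most
\begin{equation}
\label{h}
h=\big[\Lambda\max(u,y)^{-a}\big]^{1-\theta}
\prod_j\big[s\wedge D_j(v_j)\big]^{1/L_j}.
\end{equation}

Now start $H_{r-1}$ in a good state, so that $V=0$. By Eqns.~(\ref{acc}) and
(\ref{ind}) and Markov's inequality, $\Pr(T^{r-1}_y>s)\le1/4$. Each $j$ has
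$L_j$ guards, all fast and all initially above $w_j$. By Eqn.~(\ref{Q}) for
user $j$, they are simultaneously below $w_j$ within time $s$ with probability
at most $Csw_j^{L_j-\epsilon}\le Ct^{-\epsilon}$. It follows that a copy of
thread $r$ with $u<y$ and all $v_j<w_j$, alive in a good state, lasts until
$T^r_y$ with probability at least $1/2$.

A copy need not be born in a good state. We therefore keep its priorities
hidden until a good state arrives, as in the run-time statistics of
Refs.~\cite{mar,gc}. Take a copy born at a time $b$ in $(0,T^r_y\wedge t)$. Run
$H_{r-1}$ from $b$, independently of $(u,v)$, up to its first good time
$\sigma\ge b$. For each member $j$, and for $i$, let $\beta_j$ be the lowest
priority at which that user acted during this run, or 1 if there was no action.
The copy is alive at $\sigma$ exactly when $u<\beta_i$ and all $v_j<\beta_j$.

If $\sigma\ge t$ or $\beta_i<y$, the copy adds nothing to $G(T^r_y\wedge t)$.
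Otherwise, given the run, it adds on average at most the integral of $h$ over
$0<u<1$, $0<v_j<\beta_j$. It is also the copy present just before $T^r_y$ with
probability at least $\frac12y\prod_j(\beta_j\wedge w_j)$. The ratio of these
two bounds is $2R_i\prod_jR_j$, where
\begin{align*}
R_i&=\frac1y\int_0^1\big[\Lambda\max(u,y)^{-a}\big]^{1-\theta}du\\
&\le\Lambda(1+\ln t)\max\big(y^{-1},y^{-a(1-\theta)}\big),\\
R_j&=\frac1{\beta_j\wedge w_j}\int_0^{\beta_j}
\big[s\wedge D_j(v)\big]^{1/L_j}dv\\
&\le s^{1/L_j}\big(1+C\eta^{-1}\ln^2t\big).
\end{align*}
In $R_j$ we bounded the integrand by $s^{1/L_j}$ below $w_j$ and by
$Cv^{-1}\ln t$ above it. Since $\prod_js^{1/L_j}=s^\theta$, the ratio is at
most
\[
R=t^{O(\epsilon)}\max\big(y^{-1-\theta a},y^{-a}\big)
=t^{O(\epsilon)}y^{-a_r},
\]
whatever the $\beta$'s. Only one copy is present just before $T^r_y$, so the
new copies together add at most $R$ on average. The initial copy adds at most
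$\Lambda y^{-a}$. This proves Eqn.~(\ref{ind}).

Equations~(\ref{acc}) and (\ref{ind}) and Markov's inequality now give
\begin{equation}
\label{fin}
S_i(t)\le\int_0^1\min\Big(1,\frac{2\Lambda_k}{t\,p^{m}}\Big)dp
+\frac{2\langle V\rangle}{t}\le t^{-1/m+O(\epsilon)},
\end{equation}
because $\langle V\rangle=O(t^\epsilon)$ for either kind of initial state.
Together with (I), this proves Eqn.~(\ref{main}).

Let $n(t)$ be the number of logins begun by time $t$. By Eqn.~(\ref{ind}), each
adds to $G(t)$ on average at most
$\int_0^1(t\wedge\Lambda_kp^{-m})dp\le t^{1-1/m+O(\epsilon)}$. Equation
(\ref{acc}) with $T=t$ then gives $\langle n(t)\rangle\ge t^{1/m-O(\epsilon)}$.
Conversely, if $n(t)>K$, then either the first $K$ values of $p$ all exceed
$x=K^{\epsilon-1}$, or all threads have been below $x$ together. For large $K$,
Eqn.~(\ref{Q}) gives
$\Pr(n(t)>K)\le\exp(-K^\epsilon)+CtK^{-m+O(\epsilon)}$. Summing over
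$K>t^{1/m}$ gives $\langle n(t)\rangle\le t^{1/m+O(\epsilon)}$ if $m>1$. For
$m=1$ we use $\langle n(t)\rangle\le1+t$. This completes (II).

The rule in (III) describes delegation: closing a request also closes the
requests that it spawned. Logins of the root are independent because each
starts from a fresh state. We use the cavity idea \cite{mp} of removing the
parent. Let $X_j$ be the time that $j$ takes to execute the thread to the
parent, starting from a fresh branch, if nobody above $j$ acts. For the root,
let $X$ be the login time. We show by induction from the leaves that
$\Pr(X_j>t)=t^{-\theta_j+o(1)}$.

Seen from $j$, each copy of the thread to a child $c$ has an independent
deadline distributed as $X_c$. If $j$ is not the root, the private task of $j$
is one more rival, with infinite deadline and $\theta=0$. As
$g_0(a)=\max(a,1)$, it gives $m=1$ at a leaf and otherwise leaves $m$
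unchanged.

The proof of Eqn.~(\ref{Q}) applies to the threads to the children, with $X_c$
in place of $D_e$. Here the bound for a set holds conditionally on the
deadlines of all threads outside it, which are independent of the clocks and
draws used in its proof. At a leaf we apply the one-task case to the private
task. The lower bound on the tail follows as in (I).

For the upper bound we add the rivals one at a time. Suppose that
$\langle T^{r-1}_y\rangle\le Cy^{-a-\epsilon}$ from every state, which holds
with $a=0$ when $r=1$. The deadline $X$ of rival $r$ obeys
$\langle X\wedge z\rangle\le Cz^{1-\theta+\epsilon}$ for $z\ge1$. By Jensen's
inequality, a new copy uses before $T^r_y$ a mean time of at most
\[
C\int_0^1\max(u,y)^{-(a+\epsilon)(1-\theta+\epsilon)}du .
\]
It lasts until $T^r_y$ with probability at least
$\frac12y\Pr(X>2Cy^{-a-\epsilon})\ge cy^{1+\theta a+O(\epsilon)}$. Taking the
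ratio and adding the initial copy, as before, we get
$\langle T^r_y\rangle\le Cy^{-g_\theta(a)-O(\epsilon)}$. Markov's inequality
and the integral in Eqn.~(\ref{fin}) complete (III).

With this rule, pair threads suffice for every rational exponent. An integer
$m$ needs $m$ leaves. A non-integer $m=A/B>1$ needs $\ell=\lfloor m\rfloor$
leaves and one child whose own value is $m'=\ell/(m-1)$. If $\ell=1$, then
$m'=B/(A-B)$. If $\ell\ge2$, then $1<m'<2$, and the next step gives
$(A-B)/[(\ell+1)B-A]$. In both cases the numerator decreases, so the
construction ends.

Suppose instead that all leaves have the same depth and all other users have
$k\ge3$ contacts. From level to level,
$\theta\mapsto1/(1+\theta+\dots+\theta^{k-2})$. This map is decreasing, so its
even and odd iterates converge to positive limits $\theta$ and $\theta'$. They
satisfy $\theta\theta'^{\,k-1}=\theta+\theta'-1=\theta'\theta^{k-1}$. Hence
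$\theta=\theta'$ and $\theta+\dots+\theta^{k-1}=1$. At the root $m$ tends to
$1+\theta+\dots+\theta^{k-1}=2$. Thus $\alpha\to3/2$ with increasing depth, for
every $k$.

Our estimates also give waiting times of threads in the original model. Let $e$
have fresh priorities, and let all other threads of each member be fast for
that member. Put $\Theta=\sum_{j\in e}1/L_j$ and $D=\min_{j\in e}D_j(v_j)$. By
Eqn.~(\ref{D}) and the Markov property, $e$ survives to time $t$ with
probability at most
$\langle2^{-\lfloor t/2D\rfloor}\rangle\le t^{-\Theta+o(1)}$. Conversely, apply
Eqn.~(\ref{Q}) in the network without $e$, using the private task when $k_j=1$.
With probability tending to 1, no member $j$ has all other tasks below
$t^{-1/L_j-\delta}$ by time $t$. A copy below these levels then survives. The
waiting time exponent is therefore $1+\Theta$.

Cho \textit{et al.} \cite{cho} took all sets of $q$ users as threads, and left
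unexplained an exceptional thread exponent at $q=N-1$. It is about 3 for $N=3$
and about 2.5 for $N=4,5,6$. Here $k=\binom{N-1}{q-1}$, so by
Eqn.~(\ref{theta}) the threads are fast exactly when $q\ge N-1$. At $q=N-1$ we
obtain $2+1/(N-2)$, that is $3$, $5/2$, $7/3$ and $9/4$.

In summary, interaction changes the mean-field exponent for every user with two
or more threads, and the network alone can produce any rational exponent in
$(1,2]$. This includes nine of the ten values of Ref.~\cite{chat}. It is not a
fit, since we do not have the networks behind those servers, and the tenth
value, 2.2, is excluded by (I) as an asymptotic login exponent of this model.
Our values are close to the published simulations, except for the leaves and
threads of the star with $N=20$, where slopes near 1.5 were reported
\cite{mgk}. Our upper bounds for these two tails hold uniformly in the state,
so those slopes cannot be asymptotic.

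Two questions remain open for the model without resetting. When the condition
in (II) fails, as on the complete graph with $N\ge4$, we have only the bounds
(I). Also, the process ages, and we have determined the tail of each login and
the growth of the number of logins, but not the histogram pooled over a long
run. Under the rule of (III), that histogram converges to the distribution
whose tail we have found.

\end{document}
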